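\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Q}{Q^{\vee}}
\newcommand{\tv}{\theta^{\vee}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fk}{\mathfrak{k}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}
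\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[Quantum $K$-theory and the affine Grassmannian via the highest root]{Quantum $K$-theory of $G/P$ and the affine Grassmannian via the highest root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, for every flag variety $G/P$, of the $K$-theoretic Peterson theorem due to Kato and reproved by Chow and Leung. It rests on one birational map between spaces of rational curves, which comes from the $SL_2$ attached to the affine simple root.
\end{abstract}

\maketitle

\section{Introduction}

Fix a simply connected simple algebraic group $G$ over $\CC$, a maximal torus $T$ and a parabolic subgroup $P\supset T$. Peterson \cite{Peterson} discovered that the quantum cohomology of $G/P$ can be read off from the Pontryagin ring of the affine Grassmannian $Gr_G$, and a proof was published by Lam and Shimozono \cite{LS}.

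The $K$-theoretic version was conjectured for $G/B$ by Lam, Li, Mihalcea and Shimozono \cite{LLMS}. Kato proved it, first for $G/B$ \cite{KatoFrob, KatoLoop} and then for all $G/P$ \cite{KatoPar}, and Chow and Leung \cite{CL} found a second proof. The purpose of this paper is to give a simpler one. The statement is \cite[Theorem 1.1]{CL}; the notation is explained in Section \ref{s:prelim}.

\begin{theorem}\label{main}
The $R(T)$-linear map
\[
\Phi: K^T(Gr_G)\longrightarrow QK_T(G/P)[\Lambda^{-1}],\qquad
\OO_{wt_\lambda}\longmapsto q^{\lambda+\Q_P}\,\OO^-_w\quad (wt_\lambda\in W_{af}^-),
\]
is a homomorphism of $R(T)$-algebras. Here $\OO_w^-$ is the class of the Schubert variety $\overline{B^-wP/P}$, which depends only on the coset $wW_P$.
\end{theorem}

Recent applications include the Seidel product formula \cite{IKN}, Pieri rules \cite{FGLX} and positivity of the Pontryagin product \cite{BCMPpos}. An older one, noticed in \cite{LLMS}, is that the quantum $K$-product $\star$ involves only finitely many powers of $q$.

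\begin{corollary}\label{finite}
The product $\OO_u^-\star\OO_v^-$ belongs to $K_T(G/P)\otimes\ZZ[\Lambda]$ for all $u,v\in W$.
\end{corollary}

\noindent This was first proved by Kato \cite{KatoLoop} for $G/B$ and by Anderson, Chen and Tseng \cite{ACT} in general. It is not used in our proof of Theorem \ref{main}.

\section*{Outline of the proof}

We begin with the two earlier proofs. Kato compares both rings with the $K$-group of a semi-infinite flag manifold. He uses the $J$-function, a reconstruction theorem, and an analysis of the singularities of Richardson varieties in spaces of quasi-maps. Chow and Leung construct a map from moduli stacks of sections of $G/P$-fibrations. They prove that it is multiplicative by a degeneration formula for virtual structure sheaves, and they compute it by virtual localization and a Bia\l{}ynicki-Birula decomposition of these stacks.

None of these tools appears below. We define $\Phi$ by the formula in Theorem \ref{main} and check that it is multiplicative. From Gromov--Witten theory we need the fact that $\star$ is a commutative ring structure, and the basic geometry of the variety of stable maps meeting two opposite Schubert varieties (Lemma \ref{l:GW}). All parabolic subgroups are treated at once.

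Let $\theta$ be the highest root, let $D_\theta=(1-e^\theta)^{-1}(1-e^\theta s_\theta)$ be its Demazure operator, and let $\OO_v^+$ be the class of $\overline{B^+vP/P}$. The geometric part of the proof is the identity
\begin{equation}\label{e:key}
\OO^-_{s_\theta u}\star\OO_v^+=q^{u^{-1}\tv}D_\theta(\OO_u^-\star\OO_v^+)
\qquad\text{if } u^{-1}\theta>0\text{ and }v^{-1}\theta>0.
\end{equation}
The product $\OO_u^-\star\OO_v^+$ is computed from the maps $f:\PP^1\to G/P$ satisfying Schubert conditions at $0$ and $\infty$, by evaluating them at $1$. Multiply $f(z)$ by the loops
$\left(\begin{smallmatrix} a&bz\\ c/z&d\end{smallmatrix}\right)$
in the $SL_2$ of $\theta$. A local calculation at $0$ and $\infty$ shows that this sweeps the space of maps for $(u,v)$ onto the space of maps for $(s_\theta u,v)$, birationally unless the two spaces coincide, and raises the degree by $u^{-1}\tv$. The point $f(1)$ moves by the ordinary action of $SL_2$, which accounts for $D_\theta$. The classes involved are birational invariants, so we never need to know what happens to reducible curves.

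The rest is algebra. Identity \eqref{e:key} matches the recursion for affine Schubert classes under the affine simple reflection. It follows that $\Phi$ respects multiplication by the fixed point $z^{\tv}\in Gr_G$, up to an error annihilated by $\OO_v^+$ and $s_\theta\OO_v^+$ whenever $v^{-1}\theta>0$. These classes span the localized $K$-theory of $G/P$, so the error is zero. Weyl group symmetry then takes care of the other fixed points.

Several of the ideas have a history. The use of affine Demazure operators to compare the two rings goes back to Peterson and is central in \cite{KatoLoop}. The Weyl group action on $QK_T(G/P)$ is studied by Mihalcea, Naruse and Su \cite{MNS}. Twisting curves by a loop is the idea behind Seidel's representation \cite{Seidel} and behind \cite{CL}, and Belkale \cite{Belkale} applied it directly to spaces of maps. Buch and Mihalcea \cite{BM} computed $K$-theoretic invariants on birational models. Our models lie over the Richardson varieties of quasi-maps, which Kato \cite{KatoFrob, KatoLoop} studies together with the rank one subgroups of the loop group. Statements related to \eqref{e:key} have been deduced \emph{from} the Peterson theorem, in \cite[\S 11.1]{LS} for cohomology and in \cite{FGLX} for $K$-theory in type $A$. The contribution of this paper is the direct proof of \eqref{e:key}, and the observation that it implies the whole theorem in spite of the restriction on $v$.

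\section{Preliminaries}\label{s:prelim}

\subsection{Lie-theoretic notation}
Let $B^\pm=TU^\pm$ be opposite Borel subgroups with $B^+\subseteq P$, and let $\fn^\pm\subset\fg$ be the Lie algebras of $U^\pm\subset G$. The roots of $B^+$ are called positive. We write $\alpha_1,\ldots,\alpha_r$ for the simple roots, $\theta$ for the highest root, $W$ for the Weyl group and $\Q$ for the coroot lattice. Recall that $\tv$ is dominant and that $W\tv$, the set of short coroots, generates $\Q$. For a root $\alpha$ with root subgroup $U_\alpha$, put
\[ B_\alpha:=TU_\alpha,\qquad H_\alpha:=\langle T,U_\alpha,U_{-\alpha}\rangle,\qquad\text{so that } H_\alpha/B_\alpha\simeq\PP^1. \]

The group $W_{af}=W\ltimes\Q$ acts on $\Q\otimes\mathbb{R}$ by $wt_\lambda(p)=w(p+\lambda)$. Its simple reflections $s_0,\ldots,s_r$ correspond to the affine functions $\widetilde\alpha_0=1-\theta$ and $\widetilde\alpha_i=\alpha_i$ for $i\geqslant1$. Thus
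\begin{equation}\label{e:s0}
s_0=t_{\tv}s_\theta,\qquad s_0\,wt_\lambda=s_\theta w\,t_{\lambda-w^{-1}\tv}.
\end{equation}
Put $a_0:=\theta$ and $a_i:=-\alpha_i$ for $i\geqslant 1$, so that $\widetilde\alpha_i$ has linear part $-a_i$. Let $W_{af}^-$ be the set of shortest representatives of the cosets in $W_{af}/W$. If $\Delta$ is the open fundamental alcove, then $x\in W_{af}^-$ exactly when $x^{-1}\Delta$ lies in the dominant chamber.

\begin{lemma}\label{l:alcove}
Let $x=wt_\lambda\in W_{af}^-$ and $0\leqslant i\leqslant r$. Then $\widetilde\alpha_i(w\lambda)>0$ if and only if $w^{-1}a_i>0$. In this case $s_ix\in W_{af}^-$.
\end{lemma}
\begin{proof}
A point $p\in x^{-1}\Delta$ is strictly dominant, and
$\widetilde\alpha_i(xp)=\widetilde\alpha_i(w\lambda)-\langle w^{-1}a_i,p\rangle$
lies strictly between $0$ and $1$. Since $\widetilde\alpha_i(w\lambda)$ is an integer, the equivalence follows. If this integer is nonzero, the only wall separating $x^{-1}\Delta$ from $x^{-1}s_i\Delta$ misses the origin, so the two alcoves lie in the same chamber.
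\end{proof}

\subsection{Algebraic $K$-theory}
We write $K^T(Y)$ and $K_T(Y)$ for the Grothendieck groups of $T$-equivariant coherent sheaves and vector bundles on $Y$, and identify them when $Y$ is smooth and projective; see \cite{CG}. Let $e^\nu\in R(T)$ be the character of weight $\nu$, and let $\FF$ be the fraction field of $R(T)$.

If $H_\alpha$ acts on $Y$, translation by a representative of $s_\alpha$ defines an involution $s_\alpha$ of $K^T(Y)$. It is semilinear: $s_\alpha(e^\nu\xi)=e^{s_\alpha\nu}s_\alpha\xi$. On $K^T(Y)\otimes_{R(T)}\FF$ we have the \emph{Demazure operator}
\begin{equation}\label{e:Dem}
D_\alpha:=\frac{1}{1-e^\alpha}\,(1-e^\alpha s_\alpha).
\end{equation}
It fixes the $s_\alpha$-invariant classes and its image consists of such classes. Hence $D_\alpha^2=D_\alpha$.

We use two standard facts about complex varieties. A variety with an action of an algebraic group has an equivariant resolution of singularities \cite[Chapter 3]{Kollar}. A proper birational morphism $\nu$ from a smooth variety to a variety with rational singularities, for example a smooth one, satisfies $R\nu_*\OO=\OO$ \cite[\S 5.1]{KM}.

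\begin{definition}
Let $\pi:Z\to Y$ be a $T$-equivariant morphism of complete varieties, with $Z$ irreducible. Choose a $T$-equivariant resolution $\nu:\widetilde Z\to Z$ and put
\[\kappa(Z):=(\pi\nu)_*[\OO_{\widetilde Z}]\in K^T(Y)\otimes_{R(T)}\FF.\]
We also put $\kappa(\emptyset):=0$.
\end{definition}

\begin{lemma}\label{l:kappa} $~$
\begin{enumerate}
\item The class $\kappa(Z)$ depends only on the $T$-equivariant birational type of $Z$ over $Y$. If $Z$ has rational singularities, it equals $\pi_*[\OO_Z]$.
\item If $H_\alpha$ acts on $Y$ and $\pi$ is a morphism of $B_\alpha$-varieties, then $\kappa(H_\alpha\times_{B_\alpha}Z)=D_\alpha\kappa(Z)$. Here $H_\alpha\times_{B_\alpha}Z$ maps to $Y$ by $[h,y]\mapsto h\pi(y)$.
\item If $\pi$ is a morphism of $H_\alpha$-varieties, then $\kappa(Z)=D_\alpha\kappa(Z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Two smooth models are dominated by a third, namely a resolution of the closure of the graph. So (1) follows from the facts just recalled.

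For (2) and (3) we may assume that $Z$ is smooth, by resolving it equivariantly. The localization formula on $H_\alpha/B_\alpha$, whose fixed points are the base point $o$ and $s_\alpha o$, reads
\[ [\OO_{\PP^1}]=\frac{[\OO_o]}{1-e^{\alpha}}+\frac{[\OO_{s_\alpha o}]}{1-e^{-\alpha}}. \]
Pulling it back to $H_\alpha\times_{B_\alpha}Z$ and pushing forward to $Y$ gives (2). In (3), the class $\pi_*[\OO_Z]$ is $s_\alpha$-invariant.
\end{proof}

\subsection{Flag varieties}
Put $X:=G/P$. Let $W_P$ and $\Q_P$ be the Weyl group and the coroot lattice of the Levi subgroup of $P$. For $w\in W$ set
\[ y_w:=wP,\qquad C_w^\pm:=B^\pm y_w,\qquad X_w^\pm:=\overline{C_w^\pm},\qquad \OO_w^\pm:=[\OO_{X_w^\pm}]. \]
For either sign, the classes $\OO_w^\pm$ with $w\in W/W_P$ form an $R(T)$-basis of $K_T(X)$.

Call a dominant weight $\omega$ \emph{ample} if its stabilizer is $W_P$. It gives an embedding $X\subseteq\PP(V_\omega)$, where $V_\omega$ is the irreducible module of highest weight $\omega$, and $y_w$ becomes the line of weight $w\omega$. We identify $H_2(X;\ZZ)$ with $\Q/\Q_P$ in such a way that a curve of class $\beta$ has degree $\langle\omega,\beta\rangle$ in $\PP(V_\omega)$. These degrees, for all ample $\omega$, determine $\beta$. Let $\Lambda$ be the semigroup of effective classes. We often denote an element of $\Q$ and its class modulo $\Q_P$ by the same symbol.

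The \emph{quantum $K$-ring} $QK_T(X)$ consists of the formal series $\sum_{\beta\in\Lambda}q^\beta c_\beta$ with $c_\beta\in K_T(X)$. Let $\Mb_{0,k}(X,\beta)$ be the space of genus zero stable maps. We use the coarse space, which gives the same invariants as the stack \cite[Remark 5]{Lee}. The product is defined by
\begin{equation}\label{e:star}
(\id+A)(a\star b)=\sum_{\beta\in\Lambda}q^\beta(\ev_3)_*(\ev_1^*a\cdot\ev_2^*b),\qquad
A:=\sum_{\beta\in\Lambda\setminus\{0\}}q^\beta(\ev_2)_*\ev_1^*,
\end{equation}
with evaluation maps on $\Mb_{0,3}(X,\beta)$ and $\Mb_{0,2}(X,\beta)$ respectively. It is commutative and associative with unit $[\OO_X]$, by \cite{Givental, Lee}. The ring $QK_T(X)[\Lambda^{-1}]$, obtained by inverting all $q^\beta$, has no $R(T)$-torsion and so embeds in
\[\QQ:=QK_T(X)[\Lambda^{-1}]\otimes_{R(T)}\FF.\]

Let $W$ act on $\QQ$ through the coefficients, fixing each $q^\beta$. The evaluation maps are $G$-equivariant, so $W$ commutes with $A$ and acts by ring automorphisms (cf.\ \cite{MNS}). In particular the invertible $\FF$-linear operator $\id+A$ commutes with every $D_\alpha$.

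For $1\leqslant i\leqslant r$ we have the familiar recursion
\begin{equation}\label{e:finite}
D_{a_i}\OO_w^-=\begin{cases}\OO^-_{s_iw}&\text{if } w^{-1}a_i>0,\\ \OO_w^-&\text{if } w^{-1}a_i<0.\end{cases}
\end{equation}
Indeed, $H_{a_i}X_w^-$ is the Schubert variety on the right. It either equals $X_w^-$ or is the birational image of $H_{a_i}\times_{B_{a_i}}X_w^-$. Schubert varieties have rational singularities \cite[Theorem 8.2.2]{Kumar}, so Lemma \ref{l:kappa} applies.

\begin{lemma}\label{l:span}
The classes $\OO_v^+$ and $s_\theta\OO_v^+$, for $v\in W$ with $v^{-1}\theta>0$, span $K_T(X)\otimes_{R(T)}\FF$.
\end{lemma}
\begin{proof}
Fix an ample weight $\omega$ and put
\[\Sigma:=\{y_v\mid v^{-1}\theta>0\}=\{y_v\mid\langle v\omega,\tv\rangle\geqslant0\}.\]
The two sets agree because $y_v=y_{s_\theta v}$ when the pairing vanishes. If $y_w\in X_v^+$, then $w\omega$ is a weight of the $B^+$-module generated by the line $y_v$, so $w\omega-v\omega$ is a sum of positive roots. Since $\tv$ is dominant, it follows that for $y_v\in\Sigma$ all fixed points of $X_v^+$ belong to $\Sigma$. By localization, the $|\Sigma|$ independent classes $\OO_v^+$ with $y_v\in\Sigma$ lie in the span of the classes of the points of $\Sigma$, and therefore have the same span. Finally, $\Sigma\cup s_\theta\Sigma$ is the set of all fixed points.
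\end{proof}

\subsection{Affine Grassmannian}\label{ss:Gr}
Let $Gr_G=G(\CC[z^{\pm1}])/G(\CC[z])$, which is the space of polynomial loops used in \cite{CL}. Its $T$-fixed points are the cocharacters $z^\mu$, $\mu\in\Q$. Put $\mathcal B:=\{g\in G(\CC[z])\mid g(0)\in B^-\}$. For $x=wt_\lambda\in W_{af}^-$, let $\OO_x$ be the class of the structure sheaf of the Schubert variety $\overline{\mathcal Bz^{w\lambda}}$. The group $K^T(Gr_G)$ is the direct limit of the groups $K^T$ of these varieties, and the $\OO_x$ form an $R(T)$-basis of it. By localization it embeds in
\[\KK:=K^T(Gr_G)\otimes_{R(T)}\FF=\bigoplus_{\mu\in\Q}\FF\,[z^\mu].\]
The Pontryagin product is the restriction of the $\FF$-bilinear product $[z^\mu][z^\nu]=[z^{\mu+\nu}]$; see \cite{LSS}. The group $W_{af}$ acts on $\KK$ by
\[ wt_\lambda\,(c\,[z^\mu])=w(c)\,[z^{w(\lambda+\mu)}],\qquad c\in\FF. \]
In particular $t_\lambda$ acts as multiplication by $[z^\lambda]$.

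The following embedding of $H:=H_\theta$ in the loop group will be used throughout. Fix root vectors $E_\pm\in\fg_{\pm\theta}$ and a representative $\dot s\in H$ of $s_\theta$.

\begin{definition}\label{d:loop}
For $h\in H$, put $h(z):=\tv(z^{1/2})\,h\,\tv(z^{1/2})^{-1}\in G(\CC[z^{\pm1}])$.
\end{definition}

This homomorphism is the identity on $T$ and sends $\exp(cE_\pm)$ to $\exp(cz^{\pm1}E_\pm)$, so the choice of square root is irrelevant. We have $h(1)=h$ and $\dot s(z)=z^{\tv}\dot s$.

Let $H_{a_0}=H$ act on $Gr_G$ through these loops, and let $H_{a_i}$ act through constant loops for $i\geqslant1$. These are the Levi subgroups of the minimal parahoric subgroups containing $\mathcal B$. The group $H_{a_i}$ meets $\mathcal B$ in $B_{a_i}$, and its reflection acts on $\KK$ as $s_i$. Its Demazure operator is therefore $D_i:=(1-e^{a_i})^{-1}(1-e^{a_i}s_i)$. The argument for \eqref{e:finite} applies equally to affine Schubert varieties and gives the recursion of Kostant and Kumar \cite{KK}: the class $D_i\OO_x$ is $\OO_{s_ix}$ if $s_ixW>xW$ in the Bruhat order, and is $\OO_x$ otherwise. The inequality means that $\widetilde\alpha_i(w\lambda)>0$. By Lemma \ref{l:alcove}, for $x=wt_\lambda\in W_{af}^-$ and $0\leqslant i\leqslant r$ we get
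\begin{equation}\label{e:affine}
D_i\OO_x=\begin{cases}\OO_{s_ix}&\text{if } w^{-1}a_i>0,\\ \OO_x&\text{if } w^{-1}a_i<0.\end{cases}
\end{equation}

\section{The key birational map}\label{s:geom}

\subsection{Definition of the moduli}

\begin{definition}
Let $u,v\in W$ and $\beta\in\Q/\Q_P$. Put
\begin{align*}
\Mb_\beta(u,v)&:=\ev_1^{-1}(X_u^-)\cap\ev_2^{-1}(X_v^+)\subseteq\Mb_{0,3}(X,\beta),\\
M_\beta(u,v)&:=\{f:\PP^1\to X\mid \deg f=\beta,\ f(0)\in C_u^-,\ f(\infty)\in C_v^+\}.
\end{align*}
Both are empty if $\beta\notin\Lambda$. We regard the second as an open subset of the first by marking the points $0,\infty,1$, in this order. Both are varieties over $X$ via $\ev_3$, which sends $f$ to $f(1)$.
\end{definition}

The next lemma is well known.

\begin{lemma}\label{l:GW}
If $\Mb_\beta(u,v)$ is not empty, then it is irreducible, it has rational singularities, and $M_\beta(u,v)$ is dense in it. Moreover,
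\begin{equation}\label{e:GW}
(\id+A)(\OO_u^-\star\OO_v^+)=\sum_\beta q^\beta\kappa(\Mb_\beta(u,v)).
\end{equation}
\end{lemma}
\begin{proof}
The space $\Mb_{0,3}(X,\beta)$ is an irreducible projective variety with quotient singularities, and the maps with domain $\PP^1$ form a smooth dense open subset \cite{FP, KP}. Since $B^-B^+$ is open in $G$, a general translate $(g_1C_u^-,g_2C_v^+)$ has the form $(gC_u^-,gC_v^+)$. So our two Schubert varieties are in general position. By \cite[Corollaries 3.1 and 3.3]{BCMP}, the locus of stable maps sending two marked points to opposite Schubert varieties has rational singularities and is empty or unirational, in particular irreducible. By Kleiman's transversality theorem \cite{Kleiman}, it has the expected codimension $c=\operatorname{codim}X_u^-+\operatorname{codim}X_v^+$, and $M_\beta(u,v)$ is a dense subset along which the intersection is transverse.

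The variety $X_u^-\times X_v^+$ is Cohen--Macaulay, so its structure sheaf has an equivariant locally free resolution of length $c$ on $X\times X$. Since $\Mb_{0,3}(X,\beta)$ is Cohen--Macaulay, the pullback of this complex resolves the scheme-theoretic preimage, by the acyclicity lemma \cite[Lemma 20.11]{Eisenbud}. This preimage is then Cohen--Macaulay and generically reduced, hence reduced. Thus $\ev_1^*\OO_u^-\cdot\ev_2^*\OO_v^+=[\OO_{\Mb_\beta(u,v)}]$, and \eqref{e:GW} follows from \eqref{e:star} and Lemma \ref{l:kappa}(1).
\end{proof}

\subsection{An action on rational curves}
Let $f:\PP^1\to X$ be a morphism and $h\in H$. The map $z\mapsto h(z)f(z)$ on $\CC^\times$ extends uniquely to a morphism $hf:\PP^1\to X$. This is an action of $H$ on the set of all morphisms, and $(hf)(1)=h\cdot f(1)$. We have to determine its effect on $f(0)$, $f(\infty)$ and $\deg f$.

Let $\omega$ be any ample weight and put $V:=V_\omega$. A \emph{lift} of $f$ is a Laurent polynomial $\phi\in V[z^{\pm1}]$ such that $\phi(z)$ spans the line $f(z)$ for every $z\in\CC^\times$. If $\phi$ lifts $f$, then $(h\phi)(z):=h(z)\phi(z)$ lifts $hf$. Denote by $p_0(\phi),p_\infty(\phi)\in\ZZ$ the orders of the poles of $\phi$ at $0$ and $\infty$. Up to a scalar, $f$ has exactly one lift $\phi_f$ with $p_\infty(\phi_f)=0$, and
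\begin{equation}\label{e:deg}
p_0(\phi_f)=\langle\omega,\deg f\rangle.
\end{equation}

\begin{lemma}\label{l:zero}
Suppose $u^{-1}\theta>0$, and put $m:=\langle u\omega,\tv\rangle\geqslant0$. Let $f:\PP^1\to X$ be a morphism with a lift $\phi$.
\begin{enumerate}
\item If $f(0)\in C_u^-$, then
\[
\begin{array}{lll}
(hf)(0)\in C_u^-, & p_0(h\phi)=p_0(\phi) & \text{for } h\in B_\theta,\\[.3em]
(hf)(0)\in C_{s_\theta u}^-,\quad & p_0(h\phi)=p_0(\phi)+m\quad & \text{for } h\in H\setminus B_\theta.
\end{array}
\]
\item If $f(0)\in C^-_{s_\theta u}$, then $(h_0f)(0)\in C_u^-$ for some $h_0\in H\setminus B_\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
We reduce to constant maps, using a form of the Levi decomposition of a parahoric subgroup. Let $\fk$ be the space of holomorphic germs $\zeta=\zeta_0+\zeta_1z+\zeta_2z^2+\cdots$ with values in $\fg$ such that $\zeta_0\in\fn^-$ and $\zeta_1$ has no component in $\fg_\theta$. Because $\theta$ is the highest root, for such a germ we have $[E_-,\zeta_0]=0$ and $[E_-,\zeta_1]\in\fn^-$, and neither $[E_-,\zeta_2]$ nor $[E_+,\zeta_0]$ has a component in $\fg_\theta$. So $\fk$ is stable under $\ad(z^{-1}E_-)$ and $\ad(zE_+)$, as well as under $T$. Let $N$ be the group of germs generated by $\exp\fk$. Then the loops $h(z)$ normalize $N$, and every $k\in N$ is holomorphic at $0$ with $k(0)\in U^-$.

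We claim that if $f(0)\in C_w^-$, then near $z=0$
\begin{equation}\label{e:normal}
f(z)=k(z)\exp(czE_+)\,y_w\qquad\text{for some }k\in N,\ c\in\CC.
\end{equation}
The map $\fn^-\times\fn^+\to X$ sending $(\zeta^-,\zeta^+)$ to $\exp(\zeta^-)\exp(\zeta^+)y_w$ is a submersion, since $U^-U^+T$ is open in $G$ and $T$ fixes $y_w$. Also $f(0)$ is in the image of $\fn^-\times\{0\}$. Hence $f(z)=\exp(\zeta^-(z))\exp(\zeta^+(z))y_w$ for holomorphic germs $\zeta^\pm$ with values in $\fn^\pm$ and $\zeta^+(0)=0$. Now $\zeta^-\in\fk$, and $\zeta^+-czE_+\in\fk$ for a suitable $c$. As $E_+$ is central in $\fn^+$, the claim follows.

To prove (2), take $w=s_\theta u$ and $g:=\exp(cE_+)\dot s\in H\setminus B_\theta$. Then \eqref{e:normal} reads $f(z)=k(z)g(z)y_u$. So $(g^{-1}f)(z)=k'(z)y_u$ with $k'=g(z)^{-1}k(z)g(z)\in N$, and $h_0=g^{-1}$ will do.

To prove (1), take $w=u$ and let $\eta\in V$ span the line $y_u$. Since $m\geqslant0$, this extremal vector is killed by $E_+$. So $\phi(z)=\rho(z)k(z)\eta$ for a scalar meromorphic germ $\rho$, and
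\[ (h\phi)(z)=\rho(z)\,k'(z)\,h(z)\eta,\qquad k'=h(z)k(z)h(z)^{-1}\in N. \]
If $h\in B_\theta$, then $h(z)\eta$ is a nonzero constant multiple of $\eta$. Otherwise $h\in\exp(c'E_+)\dot sB_\theta$ for some $c'\in\CC$, and $h(z)\eta$ is a nonzero constant multiple of
\[\exp(c'zE_+)\,z^{\tv}\dot s\eta=z^{-m}\exp(c'zE_+)\,\dot s\eta .\]
As $k'(0)\in U^-$ and $\dot s\eta$ spans $y_{s_\theta u}$, both assertions follow.
\end{proof}

\begin{lemma}\label{l:infty}
Suppose $v^{-1}\theta>0$ and $f(\infty)\in C_v^+$. There is an element $h_\infty\in H$ such that, for all $h\in H\setminus B_{-\theta}h_\infty$ and all ample $\omega$,
\[(hf)(\infty)\in C_v^+\qquad\text{and}\qquad \CC\,\phi_{hf}=\CC\,h\phi_f.\]
\end{lemma}
\begin{proof}
The proof of Lemma \ref{l:zero} uses the hypothesis on $u$ only through $m\geqslant0$. It remains valid after the simultaneous exchanges $z\leftrightarrow z^{-1}$, $B^-\leftrightarrow B^+$, $\theta\leftrightarrow-\theta$, which leave the loops $h(z)$ unchanged. Apply the exchanged lemma to $s_\theta v$, for which $m':=\langle s_\theta v\omega,-\tv\rangle\geqslant0$. Part (2) gives $h_\infty\notin B_{-\theta}$ with $(h_\infty f)(\infty)\in C^+_{s_\theta v}$. By part (1), for every $h\notin B_{-\theta}h_\infty$ we have $(hf)(\infty)\in C_v^+$ and
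\[p_\infty(h\phi_f)=p_\infty(h_\infty\phi_f)+m'.\]
Taking $h=1$ shows that the right hand side is zero.
\end{proof}

\subsection{Comparison of two moduli}

\begin{proposition}\label{p:geom}
If $u^{-1}\theta>0$ and $v^{-1}\theta>0$, then for every $\beta\in\Q/\Q_P$
\[\kappa\big(\Mb_{\beta+u^{-1}\tv}(s_\theta u,v)\big)=D_\theta\,\kappa\big(\Mb_\beta(u,v)\big).\]
\end{proposition}
\begin{proof}
Put $M:=M_\beta(u,v)$ and $M':=M_{\beta+u^{-1}\tv}(s_\theta u,v)$. Given $f\in M\cup M'$, call $h\in H$ \emph{good} for $f$ if it avoids the coset $B_{-\theta}h_\infty$ of Lemma \ref{l:infty}. A coset $B_\theta h_0$ is irreducible and is not contained in $B_{-\theta}h_\infty$, so the good elements are dense in each such coset. We first record two facts.
\begin{itemize}
\item[(a)] Let $h$ be good for $f\in M$. Then $hf\in M$ if $h\in B_\theta$, and $hf\in M'$ otherwise.
\item[(b)] For each $f\in M'$ there is a good $h$ with $hf\in M$.
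\end{itemize}
Fact (a) follows from Lemma \ref{l:zero}(1), Lemma \ref{l:infty} and \eqref{e:deg}, because $m=\langle\omega,u^{-1}\tv\rangle$ for every ample $\omega$. For (b), take $h_0$ as in Lemma \ref{l:zero}(2) and choose a good $h\in B_\theta h_0$. Then $(hf)(0)\in C_u^-$ and $(hf)(\infty)\in C_v^+$. Since $h^{-1}\notin B_\theta$, Lemma \ref{l:zero}(1) applied to $hf$ gives $p_0(\phi_f)=p_0(h\phi_f)+m$, so $\deg(hf)=\beta$.

In particular $M$ is empty if and only if $M'$ is, and then both sides vanish by Lemma \ref{l:GW}. Assume that they are not empty. We pass to birational models on which the action is regular. Fix $\omega$, and let $L\subset V[z^{\pm1}]$ be the span of all $h\phi_f$ with $h\in H$ and $f\in M\cup M'$. The exponents of $z$ that occur are bounded, so $L$ is a finite-dimensional $H$-module. The formula
\[ j(f):=([\phi_f],f(1))\in\PP(L)\times X \]
defines an injective $T$-equivariant morphism over $X$ on each of $M$ and $M'$. Let $Z$ and $Z'$ be the closures of $j(M)$ and $j(M')$. In characteristic zero an injective dominant morphism of irreducible varieties is birational. So by Lemmas \ref{l:GW} and \ref{l:kappa}(1), it suffices to show that $\kappa(Z')=D_\theta\kappa(Z)$.

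By Lemma \ref{l:infty}, we have $j(hf)=h\,j(f)$ whenever $h$ is good for $f$. Since good elements are dense, (a) gives $B_\theta Z\subseteq Z$ and $HZ\subseteq Z'$. By (b), $j(M')\subseteq H\,j(M)$. The action map
\[\sigma:H\times_{B_\theta}Z\longrightarrow Z'\]
is therefore well defined and dominant. Being proper, it is surjective.

Suppose $m>0$, so that the cells $C_u^-$ and $C^-_{s_\theta u}$ are disjoint. If $h\,j(f_1)=j(f_2)$ with $f_1,f_2\in M$ and $h\in H$, then $hf_1=f_2$, and Lemma \ref{l:zero}(1) forces $h\in B_\theta$. Thus $\sigma$ is injective on the image of $H\times j(M)$ in $H\times_{B_\theta}Z$, which contains a dense open set. So $\sigma$ is birational, and Lemma \ref{l:kappa}(1),(2) gives the result.

Suppose $m=0$. Then $u^{-1}\theta$ is a root of the Levi subgroup of $P$, so $y_{s_\theta u}=y_u$ and $u^{-1}\tv\in\Q_P$. Hence $M'=M$, the variety $Z=Z'$ is $H$-stable, and Lemma \ref{l:kappa}(3) gives the result.
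\end{proof}

\section{Proof of the main theorem}\label{s:proof}

Throughout this section, $b$ denotes any of the classes $\OO_v^+$ with $v^{-1}\theta>0$.

\subsection{Step 1: the highest root identity}

\begin{proposition}\label{p:key}
For every $w\in W$,
\[
D_\theta(\OO_w^-\star b)=
\begin{cases}
q^{-w^{-1}\tv}\,\OO^-_{s_\theta w}\star b&\text{if } w^{-1}\theta>0,\\
\OO_w^-\star b&\text{if } w^{-1}\theta<0.
\end{cases}
\]
\end{proposition}
\begin{proof}
Multiply the identity of Proposition \ref{p:geom} by $q^{\beta+u^{-1}\tv}$ and sum over all $\beta\in\Q/\Q_P$. By \eqref{e:GW}, we obtain
\[(\id+A)(\OO^-_{s_\theta u}\star b)=q^{u^{-1}\tv}D_\theta(\id+A)(\OO_u^-\star b).\]
Cancelling $\id+A$ gives \eqref{e:key}, which is the first case. In the second case, \eqref{e:key} with $u=s_\theta w$ shows that $\OO_w^-\star b$ lies in the image of the idempotent $D_\theta$.
\end{proof}

\subsection{Step 2: comparing the reflections}
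Extend the map $\Phi$ of Theorem \ref{main} to an $\FF$-linear map $\Phi:\KK\to\QQ$. The unit $[z^0]$ is the Schubert class of the identity of $W_{af}$, so $\Phi(1)=1$.

\begin{lemma}\label{l:refl}
The map $\Phi$ is $W$-equivariant, and for all $\xi\in\KK$
\begin{equation}\label{e:transl}
\Phi([z^{\tv}]\,\xi)\star b=\Phi(\xi)\star s_\theta b.
\end{equation}
\end{lemma}
\begin{proof}
First let $\xi=\OO_x$ with $x\in W_{af}^-$. Compare \eqref{e:affine} with \eqref{e:finite} for $i\geqslant1$, and with Proposition \ref{p:key} and \eqref{e:s0} for $i=0$. The cases match, and we get
\[\Phi(D_i\xi)=D_{a_i}\Phi(\xi)\quad(i\geqslant1),\qquad \Phi(D_0\xi)\star b=D_\theta(\Phi(\xi)\star b).\]
Since $\Phi$ and multiplication by $b$ are $\FF$-linear, the definition of the Demazure operators turns these into
\[\Phi(s_i\xi)=s_i\Phi(\xi)\quad(i\geqslant1),\qquad \Phi(s_0\xi)\star b=s_\theta(\Phi(\xi)\star b).\]
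In each equation the two sides are semilinear in $\xi$ for the same automorphism of $\FF$. So the equations hold for all $\xi\in\KK$. Those with $i\geqslant 1$ say that $\Phi$ is $W$-equivariant. In the last one, replace $\xi$ by $s_\theta\xi$. Since $s_0s_\theta=t_{\tv}$ and $s_\theta$ is a ring automorphism of $\QQ$, the result is \eqref{e:transl}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Put $S:=\Phi([z^{\tv}])$. Taking $\xi=1$ in \eqref{e:transl} gives $S\star b=s_\theta b$. For any $\xi\in\KK$, consider
\[\varepsilon:=\Phi([z^{\tv}]\,\xi)-S\star\Phi(\xi).\]
By \eqref{e:transl},
\[\varepsilon\star b=\Phi(\xi)\star(s_\theta b-S\star b)=0,\qquad\text{and hence}\qquad \varepsilon\star s_\theta b=S\star\varepsilon\star b=0.\]
By Lemma \ref{l:span}, the unit of $\QQ$ is an $\FF$-linear combination of the classes $b$ and $s_\theta b$. Therefore $\varepsilon=0$.

This shows that $\tv$ belongs to the set
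\[\Gamma:=\{\mu\in\Q\mid \Phi([z^\mu]\,\xi)=\Phi([z^\mu])\star\Phi(\xi)\text{ for all }\xi\in\KK\}.\]
This set is closed under addition, and it is $W$-stable because $\Phi$ is $W$-equivariant and $W$ acts on $\KK$ and $\QQ$ by ring automorphisms. The orbit $W\tv$ is stable under $-1$ and generates $\Q$, so $\Gamma=\Q$. The classes $[z^\mu]$ span $\KK$ over $\FF$, and thus $\Phi:\KK\to\QQ$ is a homomorphism of $\FF$-algebras. Restricting it to $K^T(Gr_G)$ proves the theorem. \qed

\begin{proof}[Proof of Corollary \ref{finite}]
Choose a strictly antidominant $\lambda\in\Q$. Then $ut_\lambda,vt_\lambda\in W_{af}^-$, and
$\OO_u^-\star\OO_v^-=q^{-2\lambda}\,\Phi(\OO_{ut_\lambda}\OO_{vt_\lambda})$.
The argument of $\Phi$ is a finite combination of affine Schubert classes, so only finitely many powers of $q$ occur.
\end{proof}

\end{document}
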